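\documentclass{article}
\usepackage{amsmath,amssymb}
\addtocounter{section}{-1}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notations}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\W}{{\cal W}}
\newcommand{\T}{{\cal T}}
\newcommand{\PSL}{{\rm PSL}_2(\R)}
\newcommand{\hM}{\widehat M}
\newcommand{\proof}{\noindent{\sc Proof} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{On Veronese webs on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Veronese web is a family of foliations defined by 1-forms
$\g(t)=\g_0+t\g_1+\cdots+t^n\g_n$ whose coefficients form a coframe. We find
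all closed orientable 3-manifolds and all closed 4-manifolds that carry such
a web. In dimension 3 they are $S^2\times S^1$, the torus, its quotient by a
half-turn, and the compact quotients of $\widetilde{\rm SL}_2(\R)$. In
dimension 4 they are $T^4$, $S^3\times S^1$ and $\RP^3\times S^1$. Every web on
$S^2\times S^1$ is flat. On the quotients of $\widetilde{\rm SL}_2(\R)$ the
real-analytic webs are classified by holomorphic discs in Teichm\"uller
spaces, and every disc occurs.
\end{abstract}

\section{Introduction}

Veronese webs arose in the work of I.M.Gelfand and I.S.Zakharevich \cite{gz}
as the structure carried by the space of action variables of a generic
odd-dimensional bihamiltonian system. Their local theory is well understood.
F.J.Turiel classified their germs and showed that they determine the
bihamiltonian structure \cite{t}. Zakharevich related them to a nonlinear wave
equation and to twistor surfaces \cite{z}. A.Panasyuk proved that it is enough
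to check integrability for $n+3$ values of $t$ (\cite{p}; see \cite{bd} for the
smooth case). M.Dunajski and W.Kry\'nski identified the 3-dimensional webs with
the Lorentzian Einstein--Weyl structures of hyper-CR type \cite{dk}.

Much less is known globally. \'E.Ghys \cite{g91} and M.-H.Rigal \cite{r}
studied closed manifolds with a foliation whose transverse structure is such a
web, and the survey \cite{t} describes the global problem as widely open. Its
basic form is this: which closed manifolds carry a Veronese web, and what are
the webs on them? Locally there are functional moduli, and the defining
equations are hyperbolic, so no finiteness is to be expected.

We answer the first question for orientable 3-manifolds (Theorem \ref{t2}) and
for 4-manifolds (Theorem \ref{t3}). In dimension 3 we also answer the second
one, except on the two Euclidean manifolds of the list. On $S^2\times S^1$ a
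web is flat and is determined by one real number (Theorem \ref{t1}). On a
quotient of $\widetilde{\rm SL}_2(\R)$ a real-analytic web is determined, up to
finite coverings, by a holomorphic map of the closed disc to a Teichm\"uller
space, and this map is arbitrary (Theorem \ref{t4}). In particular,
\[
\frac{\{\mbox{analytic Veronese webs on }T^1\Sigma_g\}}{\mbox{isomorphism}}
\;=\;
\frac{\{\mbox{holomorphic maps }\Hb\to\T_g\}}{\mbox{mapping class group}},
\]
where $T^1\Sigma_g$ is the unit tangent bundle of a closed surface of genus
$g\ge2$ and $\Hb\subset\CP^1$ is the closed upper half-plane. The homogeneous
webs correspond to the constant maps.

The method is to let $t$ become complex. For non-real $t$ the form $\g(t)$
defines a transversely holomorphic foliation. To it we apply the classification
of M.Brunella and Ghys \cite{b,g96} (see also \cite{bg}) and a theorem of
A.Beauville \cite{be}. The main work is to follow these foliations as $t$ tends
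to the real axis, where they degenerate. The webs of Theorem \ref{t4} are
constructed as spaces of rational curves, as in \cite{z}, or equivalently of
holomorphic discs, as in the work of C.LeBrun and L.J.Mason \cite{lm}. Our
twistor surface is glued from families of quasi-Fuchsian groups. That every web
is of this form depends also on rigidity theorems for group actions on the
circle \cite{g93,fk,a,d}.

We do not describe the moduli of webs on the two Euclidean 3-manifolds or in
dimension 4, and we do not treat dimensions above 4.

Manifolds are connected, and objects are of class $C^\infty$ unless they are
called analytic, which means real-analytic.

\section{Basic definitions}

\begin{defi}
A Veronese web on a manifold $M$ of dimension $n+1\ge3$ is a family
$\{\W(t)\}_{t\in\RP^1}$ of foliations of codimension 1 which is locally defined
by forms $\g(t)=\g_0+t\g_1+\cdots+t^n\g_n$, $\g(\infty)=\g_n$, where
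$\g_0,\ldots,\g_n$ is a coframe. Isomorphisms are required to preserve $\W(t)$
for every $t$.
\end{defi}

The form $\g(t)$ is unique up to a factor independent of $t$. So globally it
takes values in a real line bundle $L$, and $TM\cong L^{\oplus(n+1)}$. If $n=2$
and $M$ is orientable, then $L$ is trivial and we fix a global $\g(t)$. As a
function of $t$ it is a section of ${\cal O}(n)$ over $\CP^1$. A real M\"obius
change of $t$ lets us treat $\infty$ like any other value.

The identity $d\g(t)\wedge\g(t)=0$ holds for complex $t$ too. Locally there is
a 1-form $\beta(t)$, polynomial in $t$, such that
\begin{equation}\label{e1}
d\g=\beta\wedge\g,\qquad d\beta\wedge\g=0,\qquad
d\g'=\beta\wedge\g'+\beta'\wedge\g ,
\end{equation}
where the prime denotes $\partial/\partial t$. Let $\HH$ be the upper half-plane
and $\Hb=\HH\cup\RP^1$. Apply the complex Frobenius theorem \cite{n} to the
forms $\g(t),dt$ on $M\times\HH$. It gives local functions $z(x,t)$,
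holomorphic in $t$, such that $d_xz$ is a nonzero multiple of $\g(t)$. Two such
functions differ by a change holomorphic in $(z,t)$. Thus for $t\in\HH$ we get a
transversely holomorphic foliation $\W(t)$ of real codimension 2, with normal
bundle $L\otimes\C$.

\begin{rem}\label{r1}\rm
We shall use the following examples.

(a) The web $\g(t)=\sum t^idx_i$ on $\R^{n+1}$ is called \emph{flat}, and so is
any web locally isomorphic to it. Its local automorphisms are the maps
$x\mapsto cx+b$, $c\in\R^*$. It descends to tori and to the manifolds
$(\R^{n+1}\setminus0)/G$, where $G\subset\R^*$ is an infinite discrete subgroup.
The latter are the \emph{Hopf webs}.

(b) If $a_0,\ldots,a_n$ are periodic functions with disjoint ranges, then
$\g(t)=\sum_i\prod_{j\ne i}(t-a_j(x_j))\,dx_i$ is a web on $T^{n+1}$, because
$\sum dx_i/(t-a_i(x_i))$ is closed.

(c) The form $\g(t)=(\cos x+t\sin x)\,d(y+tz)+(1+t^2)\,dx$ defines a web on
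$\R^3$. It is invariant under translations in $y,z$ and under
$(x,y,z)\mapsto(x+\pi,-y,-z)$. So it descends to the \emph{half-turn manifold},
the mapping torus of $-{\rm Id}:T^2\to T^2$.

(d) The fibres of the maps $g\mapsto g(t)$ form a left-invariant web on $\PSL$.
It descends to $\G\backslash\PSL$ for every cocompact Fuchsian group $\G$.
\end{rem}

\begin{rem}\label{r2}\rm
If $d\g(t)=\theta\wedge\g(t)$ with $\theta$ independent of $t$, the web is flat.
Indeed, $d\theta\wedge\g_i=0$ for all $i$, so locally $\theta=du$ and the forms
$e^{-u}\g_i$ are closed. A flat web gives a similarity structure. By Fried's
theorem \cite{f}, a closed similarity manifold of dimension $m\ge3$ is a quotient
either of $\R^m$ by isometries or of $\R^m\setminus0$ by linear similarities.
\end{rem}

\begin{nota}\rm
Let $M$ be an orientable 3-manifold with a Veronese web. For $t\in\Hb$ define a
nowhere zero vector field $X_t$, smooth in $t$, by
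\[
\g(s)(X_t)=\frac{(s-t)(s-\bar t)}{1+|t|^2}\quad\mbox{for all }s .
\]
If $t\in\HH$, it spans $\W(t)$ and is transverse to all $\W(s)$, $s\in\RP^1$. If
$t$ is real, it is annihilated by $\g(t)$ and $\g'(t)$. By (\ref{e1}), in both
cases the multipliers of a closed orbit $c$ of $X_t$ are $e^\ell$ and
$e^{\bar\ell}$, where $\ell=\int_c\beta(t)$.

We call a flow \emph{north--south} if it has a hyperbolic attracting closed
orbit $c^+$ and a hyperbolic repelling one $c^-$, and all other orbits run from
$c^-$ to $c^+$.
\end{nota}

\begin{rem}\label{r3}\rm
By \cite{b,g96}, an oriented transversely holomorphic flow on a closed
3-manifold is one of the following:
\begin{enumerate}
\item[(i)] a Seifert fibration;
\item[(ii)] a linear flow on $T^3$;
\item[(iii)] the strong stable foliation of the suspension of a hyperbolic
automorphism of $T^2$;
\item[(iv)] the suspension of an automorphism of $\CP^1$;
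\item[(v)] the foliation $z={\rm const}$ on the quotient of
$(\C\times\R)\setminus0$ by $(z,y)\mapsto(\lambda z,2y)$, $|\lambda|>1$;
\item[(vi)] the trace on $S^3$ of a holomorphic vector field with a singularity
of Poincar\'e type at $0\in\C^2$, or a finite quotient of it.
\end{enumerate}
The flows (v) are north--south. A flow (vi) is north--south if the ratio of the
eigenvalues is not real. Otherwise it is isometric or, in the resonant case, has
one closed orbit to which all orbits tend in both directions.
\end{rem}

\section{Webs with Reeb components}

\begin{lem}\label{l1}
Let $M$ be an orientable 3-manifold with a Veronese web, and let $T$ bound a Reeb
component of $\W(s)$, $s\in\RP^1$. Every orbit of $X_s$ in $T$ tends to a closed
one. Each closed orbit in $T$ is a hyperbolic attractor or repeller in $M$, and
both kinds occur.
\end{lem}

\proof Restrict all forms to $T$ and take $t=s$. Then $\g',\g''$ is a coframe,
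$\beta$ is closed and $d\g'=\beta\wedge\g'$.

No nowhere zero multiple of $\g'$ is closed. Otherwise the orbits of $X_s$ would
form a linear foliation of $T$, and $X_s$ would have winding number zero relative
to the tangent of a meridian. But a meridian can be pushed into a nearby plane
leaf. There it bounds a disc on which $X_s$ has no zeros, so this winding number
is $\pm1$.

In particular $\beta$ is not exact. Hence the complex $d-\beta\wedge$ on the
torus is acyclic, and $\g'=dv-v\beta$ for a function $v$. This function has
zeros, since otherwise $\g'/v$ would be closed. Its zero set is regular and
consists of closed orbits of $X_s$. They are not contractible, so they cut $T$
into annuli.

On the boundary of such an annulus $dv=\g'$ and $\g''(X_s)>0$. So the two
boundary orbits are opposite in homology, and their numbers $\ell$ are opposite.
If these were zero, we would have $\beta=du$ on the annulus. Then $e^{-u}v$ would
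have an interior extremum, although $d(e^{-u}v)=e^{-u}\g'\ne0$. So $\ell\neq0$
for all these orbits, and both signs occur.

Any other closed orbit would be homologous to one of these up to sign, and yet
would satisfy $\int\beta=-\int\g'/v=0$. So there is none. The
Poincar\'e--Bendixson theorem in the annuli completes the proof. \qed

\begin{lem}\label{l2}
For a Veronese web on $M=S^3$ or $M=S^2\times S^1$, the flow $X_t$ is
north--south for every $t\in\Hb$.
\end{lem}

\proof Fix $s\in\RP^1$. The leaves of $\W(s)$ are parallelizable, so none is a
sphere. By Novikov's theorem \cite[Ch.~9]{cc}, $\W(s)$ has a Reeb component $R$.

Let $t\in\HH$. The torus $T=\partial R$ separates $M$ and is transverse to
$X_t$, so the two limit sets of an orbit crossing it are on different sides.
Case (iv) of Remark \ref{r3} is impossible because the normal bundle is trivial.
Hence $X_t$ is north--south, and each non-closed orbit crosses $T$ exactly once.

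It follows that the other side $R'$ of $T$ is a solid torus as well. Its boundary
leaf is compressible, so by Novikov's theorem $R'$ contains a Reeb component
$R''$. Hyperbolic closed orbits of $X_s$ persist for nearby $t\in\HH$. Therefore
$X_s$ has at most one attracting and one repelling such orbit. By Lemma \ref{l1}
these lie both on $T$ and on $\partial R''$. Thus $R''=R'$.

An orbit of $X_s$ outside $T$ lies in a plane leaf, and by the
Poincar\'e--Bendixson theorem it leaves every compact subset of that leaf. So its
$\omega$-limit set meets $T$ and contains a closed orbit in $T$, which must be
the attracting one. The same holds in reversed time. \qed

\begin{thm}\label{t1}
A Veronese web on a closed orientable 3-manifold which is not aspherical is
isomorphic to the Hopf web on $(\R^3\setminus0)/\mu^\Z$ for some $\mu\in(0,1)$.
\end{thm}

\proof By Remark \ref{r2} it is enough to prove flatness. By Remark \ref{r3} we
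may pass to a finite covering and assume that $M$ is $S^3$ or $S^2\times S^1$.

The closed orbits $c_t^\pm$ of Lemma \ref{l2} depend smoothly on $t\in\Hb$. For
$t\in\HH$ their return maps are holomorphic in $(z,t)$. So
$\ell(t)=\int_{c_t^+}\beta(t)$ is holomorphic in $\HH$, continuous on $\Hb$ and
real on $\RP^1$. It is therefore a real constant. The derivative of the return
map at $c_t^+$ is then the scalar $\mu=e^\ell<1$ for $t\in\HH$, and by continuity
for all $t\in\Hb$.

Work near a given value of $t$. Let $P_t$ be the return map on a small
transversal disc, in coordinates centred at its fixed point. Since
$dP_t=\mu({\rm Id}+O(|y|))$, the maps $\mu^{-j}P_t^j$ converge in $C^1$,
uniformly in $t$, to a local diffeomorphism. Compose the limit with the linear
form $\g(t)|_0$. We get a function $F$ with $F\circ P_t=\mu F$ and
\[
dF=\lim\mu^{-j}(P^j_t)^*\g(t)=E\g(t),
\]
where $E$ is continuous and nowhere zero. The flow extends $F$ to
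$M\setminus c_t^-$ as a first integral defined up to powers of $\mu$. Put
$\nu^+=F/E$.

For $t\in\HH$, $F$ is the Koenigs function of the holomorphic return map. Hence
$\nu^+$ is independent of the choices, is holomorphic in $t$, and vanishes only
on $c_t^+$. It is continuous on $\{(x,t)\in M\times\Hb:x\notin c_t^-\}$, is real
for real $t$, and transforms in $t$ as a section of ${\cal O}(2)$. At its zeros
$d\nu^+=\g(t)$. In the same way $c_t^-$ gives a function $\nu^-$.

For $t\in\HH$ the non-closed orbits form an elliptic curve, on which
$\g(t)/\nu^\pm$ are holomorphic 1-forms. So $\nu^+=\alpha(t)\nu^-$ with $\alpha$
holomorphic. Evaluating at a point where $\nu^-\neq0$, we see that $\alpha$
extends continuously to $\Hb$. For real $t$ the zero set of $\nu^+$ is a surface,
so it has a point outside $c_t^\pm$. Comparing differentials there gives
$\alpha(t)=1$. Hence $\alpha\equiv1$, and $\nu^\pm$ define one continuous
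function $\nu$ on $M\times\Hb$. By the reflection principle, $\nu(x,t)$ is a real
polynomial in $t$ of degree at most 2. Its coefficients are smooth in $x$, since
its values for $t\in\HH$ are.

We have $d\nu(t)=\g(t)$ whenever $\nu(x,t)=0$. The polynomial $\nu(x,\cdot)$ has
two distinct roots in $\CP^1$ for a dense set of $x$. Indeed, it does not vanish
identically on an open set, and $\nu=c(x)(t-a(x))^2$ on an open set would give
$d\nu(t)=0$ at $t=a(x)$. On this dense set $d\nu(t)-\g(t)=\nu(t)\theta$ with
$\theta$ independent of $t$. As $\g(t)/\nu(t)=d\log F$ is closed,
\[
d\g(t)=\frac{d\nu(t)}{\nu(t)}\wedge\g(t)=\theta\wedge\g(t).
\]
The existence of such a $\theta$ is a closed condition on $x$, and $\theta$ is
unique. So it holds everywhere with a smooth $\theta$, and the web is flat. \qed

\section{Closed manifolds of dimensions 3 and 4}

\begin{nota}\label{n2}\rm
Suppose that $M$ is closed, orientable, aspherical and 3-dimensional, and that
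$\W(i)$ is a Seifert fibration. Its base is an oriented Euclidean or hyperbolic
orbifold. Let $\G$ be the fundamental group of the base and $\hM\to M$ the
covering with group $\G$. Then $\hM$ is a circle bundle over a plane, and each
$\W(s)$, $s\in\RP^1$, is transverse to its fibres. Fix a fibre $C$, and let
$\psi(x,s)$ be the point where the leaf of $\W(s)$ through $x$ meets $C$. We get
actions $h_s$ of $\G$ on $C$, smooth in $s$, with
\[
\psi(gx,s)=h_s(g)\psi(x,s).
\]
\end{nota}

\begin{thm}\label{t2}
A closed orientable 3-manifold carries a Veronese web if and only if it is one of
the following:
\begin{enumerate}
\item[(1)] $S^2\times S^1$;
\item[(2)] the torus or the half-turn manifold;
\item[(3)] a finite covering of $\G\backslash\PSL$, where $\G$ is a cocompact
Fuchsian group.
\end{enumerate}
\end{thm}

\proof These manifolds carry webs by Remark \ref{r1}. For the converse we may
assume, by Theorem \ref{t1}, that $M$ is aspherical. Then $\W(i)$ is of type (i),
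(ii) or (iii), and in case (ii) there is nothing to prove.

\emph{Type (iii) does not occur.} After a double covering, the automorphism has
positive eigenvalues $\lambda^{\pm1}$. The flow has an exact transverse area
form: if it is spanned by $\partial_x$ and $e^rdx,e^{-r}dy,dr$ is the usual
coframe, take $d(e^{-r}dy)$. So no closed surface is transverse to it, and the
foliations $\W(s)$ have no compact leaves. By \cite{gs}, a transversely oriented
smooth foliation without compact leaves on such a manifold is smoothly conjugate
to the weak stable or the weak unstable foliation. Hence each $\W(s)$ is
transversely affine with linear holonomy $\chi$ or $\chi^{-1}$, where
$\chi:\pi_1M\to\lambda^\Z$ is a fixed character. Choose three values of $s$ with
the same character. Their developing maps together give a local diffeomorphism
$\widetilde M\to\R^3$ on which $\pi_1M$ acts by similarities. By Fried's theorem
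$\pi_1M$ is virtually abelian, which is false.

\emph{Type (i), hyperbolic base $\HH/\G$.} A point $x\in\hM$ determines the unit
vector of $\HH$, at the image of $x$, on which $\g(i)|_x$ is positive. This gives
a $\G$-equivariant bundle map $\Phi:\hM\to T^1\HH=\PSL$, of some degree $k$ on the
fibres. The Seifert fibration comes from a circle action. Write
\[
\Phi(xe^{i\varphi})=\Phi(x)e^{i(k\varphi+u(x,\varphi))},\qquad u(x,0)=0,
\]
and put $\Psi(x)=\Phi(x)e^{i\bar u(x)}$, where $\bar u$ is the mean of $u$ over
$\varphi$. Then $\Psi$ is $\G$-equivariant and
$\Psi(xe^{i\varphi})=\Psi(x)e^{ik\varphi}$. If $k=0$, we get a $\G$-invariant unit
vector field on $\HH$, which is impossible. So $\Psi$ induces a finite covering
$M\to\G\backslash\PSL$.

\emph{Type (i), Euclidean base.} Here $\G=\Z^2\rtimes\Z_m$ with
$m\in\{1,2,3,4,6\}$. The fibration has a transverse foliation, so its Euler
number is zero by the Milnor--Wood inequality \cite{w}. For $m=1$ and $m=2$ this
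gives the two manifolds in (2). Suppose $m\ge3$.

The commutator subgroup $\Lambda$ of $\G$ is a lattice of translations. Since
$\G$ is amenable, $h_s$ preserves a probability measure. So the rotation number is
a homomorphism on $\G$, and $\Lambda$ fixes the support of the measure pointwise.
Thus the set $K_s$ of common fixed points of $h_s(\Lambda)$ is not empty. For
$p\in K_s$ define $\chi_p\in{\rm Hom}(\Lambda,\R)$ by
$\chi_p(g)=\log Dh_s(g)(p)$.

We claim that for almost all $s$ all the $\chi_p$ are nonzero. Suppose
$\chi_p=0$. From $d\psi=E\g(s)$ it follows that on the leaf $\psi=p$ the function
$v=\partial_s\psi$ satisfies
\[
dv=E\g'(s)\ne0,\qquad v(gx)=v(x)+\partial_sh_s(g)(p)\quad(g\in\Lambda).
\]
The quotient of this leaf by $\Lambda$ is compact, so $v$ is not
$\Lambda$-invariant. Hence $\partial_sh_s(g)(p)\ne0$ for some $g$. Then $s$ is a
critical value of the projection $(r,y)\mapsto r$ of the smooth curve
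\[
\{(r,y):h_r(g)y=y,\ \partial_rh_r(g)(y)\ne0\}.
\]
There are countably many $g$, so the claim follows from Sard's theorem.

Fix $s$ as in the claim. Then $K_s$ is finite. Let $p,q$ be consecutive points of
$K_s$, and let $\chi_p(g)>0$. The first fixed point of $h_s(g)$ after $p$ is fixed
by the whole abelian group $\Lambda$, so it is $q$. Hence $\chi_q(g)\le0$. It
follows that $\chi_q$ is a multiple of $\chi_p$. The line $\R\chi_p$ is therefore
independent of $p$, and so is invariant under conjugation by $\G$. But a rotation
of order $m\ge3$ preserves no line. \qed

\begin{thm}\label{t3}
A closed 4-manifold carries a Veronese web if and only if it is diffeomorphic to
$T^4$, $S^3\times S^1$ or $\RP^3\times S^1$.
\end{thm}

\proof These manifolds carry flat webs. Conversely, take distinct
$t_1,t_2\in\HH$. The forms $\g(t_1),\g(t_2)$ and their conjugates are independent.
So the functions $z(\cdot,t_1),z(\cdot,t_2)$ make $M$ a complex surface with split
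tangent bundle $N_1\oplus N_2$. As $N_j\cong L\otimes\C$, we have $2c_1(N_j)=0$.
By \cite[Theorem C]{be} there are two possibilities for a compact complex surface
with split tangent bundle.

In the first, $M=(\C^2\setminus0)/(\Z\times\Z_m)$. Here $\Z$ is generated by a
diagonal contraction, and $\Z_m$ by a diagonal matrix whose entries are primitive
$m$-th roots of unity. So $M$ is diffeomorphic to $S^1\times S^3/\Z_m$. The
projector onto $N_1$ extends over $0$ by Hartogs' theorem, and $\Z_m$ acts on its
image at $0$ by a faithful character. Hence $c_1(N_1)$ has order $m$ on
$S^3/\Z_m$, and $m\le2$.

In the second, the universal covering is a product of two simply connected Riemann
surfaces, compatibly with the splitting, and $\pi_1M$ acts diagonally. We may
assume that this holds for all pairs $t_1,t_2$. So the leaf spaces $U_t$ of the
lifted foliations are Riemann surfaces, and $\widetilde M=U_{t_1}\times U_{t_2}$
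for every pair. No $U_t$ is a sphere, because $c_1(N_j)$ is torsion. No two are
discs, since their invariant area forms would give $c_1(N_1)c_1(N_2)\ne0$.

Choose $t_1,t_2,t_3$ with $U_{t_j}\cong\C$. The group $\pi_1M$ acts on $U_{t_j}$
by affine maps with linear part $\chi_j$. The action on $\widetilde M$ is free, so
$\pi_1M=\ker\chi_j\cup\ker\chi_k$ for $j\ne k$. A group is not a union of two
proper subgroups, so at least two of the three characters are trivial. For this
pair $\pi_1M$ acts on $\C^2$ by translations, and $M$ is a torus. \qed

\section{Webs and holomorphic discs in Teichm\"uller space}

\begin{nota}\rm
Let $\G$ be a cocompact Fuchsian group, conjugated so that $0,1,\infty$ are
attracting fixed points of some of its elements. Let $\T$ be its Teichm\"uller
space, with base point $o$. We use the following standard facts \cite{bers,nag}.

A pair $(\sigma,\sigma')\in\T\times\T$ determines a quasi-Fuchsian representation
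$\rho(\sigma,\sigma'):g\mapsto fgf^{-1}$. Here $f$ is a quasiconformal map of
$\CP^1$ fixing $0,1,\infty$. The domain $\Omega(\sigma,\sigma')=f(\HH)$ represents
$\sigma$, and the image of the lower half-plane represents the mirror image of
$\sigma'$. This identifies $\T\times\overline\T$ holomorphically with an open set
of normalized representations, and complex conjugation exchanges $\sigma$ and
$\sigma'$. Locally $f$ can be chosen holomorphic in the parameters, and
$f|_{\RP^1}$ does not depend on the choice. Every holomorphic family of marked
surfaces is induced by a holomorphic map from the family $\Omega(\sigma,o)/\G$. In
particular, the equivariant conformal maps
$\phi:\Omega(\sigma,\sigma')\to\Omega(\sigma,o)$ are holomorphic in all variables.

Let $\tau:\Hb\to\T$ be holomorphic, by which we mean holomorphic on a
neighbourhood of $\Hb$. For $t$ in a thin symmetric annulus $A\supset\RP^1$ put
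\[
\rho_t=\rho(\tau(t),\tau(\bar t)),\qquad\Omega_t=\Omega(\tau(t),\tau(\bar t)).
\]
Then $\rho_t$ is holomorphic in $t$ and Fuchsian for real $t$. Its limit set is the
disjoint union of the points $\xi(t)=f(\xi)$, $\xi\in\RP^1$. Each $\xi(t)$ is
holomorphic in $t\in A$ and real for real $t$.

Define a complex surface $Z\to\CP^1$ by gluing three pieces:
\[
Z^+=\{(t,z):t\in\HH,\ z\in\Omega(\tau(t),o)\},\qquad
Z^0=\{(t,\zeta)\}=A\times\CP^1,
\]
and the complex conjugate $Z^-$ of $Z^+$. Over $A\cap\HH$ we identify
$\zeta\in\Omega_t$ with $z=\phi(\zeta)$, and symmetrically for $Z^-$. The surface
$Z$ has an action of $\G$ and a real structure, given on $Z^0$ by
$(t,\zeta)\mapsto(\bar t,\bar\zeta)$.
\end{nota}

\begin{defi}
A line is a real holomorphic section $u:\CP^1\to Z$ with $u(\HH)\subset Z^+$. Over
$A$ it is a meromorphic function $\zeta(t)$. The degree of the line is the degree
of $\zeta:\RP^1\to\RP^1$.
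\end{defi}

\begin{lem}\label{l3}
A line has degree $d\ge1$ and normal bundle ${\cal O}(2d)$. Over $A$ it meets each
curve $\xi(t)$ in exactly $d$ points, all real and transversal.
\end{lem}

\proof A line meets $\xi(t)$ only over real points. Let $s$ be one of them, which
we may assume finite. Near $s$ there are quasiconformal maps $f_t$, holomorphic in
$t$, with $f_s={\rm Id}$, which conjugate $\rho_s$ to $\rho_t$ and take $\HH$ to
$\Omega_t$. Make a M\"obius change of $\zeta$, holomorphic in $t$ and belonging to
$\PSL$ for real $t$, so that $\xi(t)\equiv0$ and the $f_t$ fix $0,1,\infty$. Then
$\zeta(t)=c(t-s)^m+\cdots$ with $c$ real and nonzero.

By the Schwarz lemma, $f_t$ moves each point of $\C\setminus\{0,1\}$ by a
hyperbolic distance $O(|t-s|)$. Near $0$ the hyperbolic metric is comparable to
$|d\zeta|/|\zeta\log|\zeta||$. Since $|t-s|\log|\zeta(t)|\to0$, we obtain
\[
f_t^{-1}(\zeta(t))=c(t-s)^m(1+o(1)).
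\]
The left side lies in $\HH$ for $t\in\HH$. This forces $m=1$ and $c>0$.

So on the torus $\RP^1\times\RP^1$ all crossings of the line with $\xi(t)$ are
transversal and positive. The map $t\mapsto\xi(t)$ has degree zero, since it
avoids one of the constants $0,\infty$. Hence there are exactly $d$ crossings. The
curves $\xi(t)$ fill the torus, so $d\ge1$.

Along the line, the vertical field $\partial_\zeta$ has $2d$ zeros over $A$: a
double one at each crossing with $\xi=\infty$. The field $\partial_z$ has no zeros
over $\HH$. Their ratio $\partial\phi/\partial\zeta$ has a single-valued logarithm,
because it is defined on the simply connected union of all
$\Omega(\sigma,\sigma')$. The same holds over the lower half-plane. So the normal
bundle has degree $2d$. \qed

\begin{lem}\label{l4}
The lines of degree 1 form a connected analytic 3-manifold $\hM_\tau$. The group
$\G$ acts on it freely and properly, and $M_\tau=\hM_\tau/\G$ is diffeomorphic to
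$\G\backslash\PSL$.
\end{lem}

\proof In the coordinate $\lambda=(t-i)/(t+i)$ put
$\tau_r(\lambda)=\tau(r\lambda)$. For $r\in[0,1]$ we get surfaces $Z_r$, with a
common $A$. They extend to a holomorphic family over a complex neighbourhood of
$[0,1]$: use $\rho(\tau_r(t),\tau_{\bar r}(\bar t))$ over $A$ and take for $Z_r^-$
the conjugate of $Z_{\bar r}^+$. Let ${\cal L}$ be the set of pairs $(r,u)$, where
$r\in[0,1]$ and $u$ is a line of degree 1 in $Z_r$.

\emph{${\cal L}$ is a manifold and $r$ is a submersion.} In the total space of the
family, the normal bundle of $u$ is an extension of ${\cal O}$ by ${\cal O}(2)$.
Its $H^1$ vanishes. By Kodaira's theorem \cite{k}, the nearby compact curves form a
complex 4-manifold whose tangent spaces are the spaces of sections of the normal
bundles. These curves are sections of the surfaces $Z_r$, and $r$ is a submersion.
The real ones form a real 4-manifold. By Rouch\'e's theorem and compactness in
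$\xi$, a nearby real section meets each $\xi(t)$ exactly once over a fixed smaller
annulus. By symmetry this intersection is real. So the section stays in $Z_r^+$
over $\HH$, and it is a line of degree 1.

\emph{The map ${\cal L}\to\Omega(\tau(i),o)$, $(r,u)\mapsto u(i)$, is proper.} Let
$r_j\to r$, and let $u_j(i)$ converge in $\Omega(\tau(i),o)$. We pass to
subsequences freely. Over $\HH$ the functions $z_j(t)$ omit $0,1,\infty$, so they
converge. By Hurwitz's theorem the limit meets none of the moving boundary points
of $\Omega(\tau_r(t),o)$. So it is a section of $Z_r^+$.

Over $A$ each $\zeta_j$ takes each of the values $0,1,\infty$ once. By Montel's
theorem the $\zeta_j$ converge outside a set $B\subset\RP^1$ of at most three
points. The limit omits $0,1,\infty$ outside $B$, so by Picard's theorem it is
meromorphic on $A$. Thus we get a limiting line $u$ in $Z_r$.

Choose three curves $\xi(t)$ which do not meet $u$ over $B$. By Lemma \ref{l3}, $u$
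crosses each of them transversally outside $B$. For large $j$ the only crossing of
$u_j$ with such a curve is therefore away from $B$. Montel's theorem, with these
three curves moved to $0,1,\infty$, now gives convergence near $B$ too. So
$u_j\to u$ uniformly, and $u$ has degree 1.

The proper map above is equivariant, so $\G$ acts properly on ${\cal L}$ with
compact quotient. The action is free, because an elliptic element fixes no real
value $\zeta(s)$. Hence ${\cal L}/\G\to[0,1]$ is a fibre bundle. For $r=0$ the
lines of degree 1 are the M\"obius maps $\HH\to\HH$. This proves the lemma. \qed

The tangent space to $\hM_\tau$ at $u$ is the space of real sections of
${\cal O}(2)$. Those vanishing at a real point $s$ form the kernel of the
differential of $u\mapsto u(s)$. So the fibres of these evaluation maps form a
$\G$-invariant analytic Veronese web. For $t\in\HH$, the evaluation map
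$\hM_\tau\to\Omega(\tau(t),o)$ is a proper submersion onto a disc. Its fibres are
connected because $\hM_\tau$ is. Thus $\W(t)$ is a Seifert fibration of $M_\tau$
over the orbifold $\tau(t)$.

\begin{rem}\label{r4}\rm
For the converse we need two facts about an orientation-preserving analytic action
on the circle of the fundamental group of a closed oriented surface of genus at
least 2. Assume that its Euler number is nonzero.

(a) All orbits are dense \cite{g87}.

(b) Suppose that the action is \emph{locally discrete}: no sequence of elements
$g_j\ne1$ tends to the identity in $C^1$ on an interval. Then it is \emph{geometric},
that is, analytically conjugate to a lift of a Fuchsian action to a finite covering
of $\RP^1$. Indeed, the group is finitely presented, torsion-free and one-ended, so
the action is expanding by \cite{fk,a}. Expanding locally discrete actions are
geometric by Deroin's theorem \cite{d}.

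On a unit tangent bundle the Euler number is maximal. In that case the rigidity
theorem of Ghys \cite{g93} can replace these facts and Step 2 below.
\end{rem}

\begin{lem}\label{l5}
Let $M$ be an orientable circle bundle over a closed oriented surface of genus at
least 2, with an analytic Veronese web. Then there are a holomorphic map
$\tau:\Hb\to\T$ and a $\G$-equivariant local isomorphism of webs $\hM\to\hM_\tau$.
\end{lem}

\proof \emph{Step 1: non-real $t$.} By Remark \ref{r3} every $\W(t)$, $t\in\HH$, is
a Seifert fibration. Such a fibration of $M$ is unique up to isotopy, so it is a
circle bundle over a Riemann surface $\Sigma_t$. Let $\Sigma_i=\HH/\G$, and use
Notations \ref{n2}. The proof of Theorem \ref{t2} shows that the Euler number is
nonzero.

Fix $t_0\in\HH$. Since $\chi(\Sigma_{t_0})\ne0$, for $t$ close to $t_0$ some orbit
of $X_t$ closes up after one turn along the fibres of $\W(t_0)$ \cite{s,fu}. The
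set of points with this property is closed. It is also open, because $\W(t)$ has no
holonomy. So all orbits have it. Hence the circles fibre $M\times\HH$ over a
manifold, which has complex coordinates $(z,t)$. In other words, the $\Sigma_t$ form
a holomorphic family. We obtain a holomorphic map $\tau:\HH\to\T$ and equivariant
first integrals $z(x,t)\in\Omega(\tau(t),o)$ of $\W(t)$ on $\hM$, holomorphic in
$t$.

\emph{Step 2: all the actions $h_s$ are geometric.} The map $f$ defining
$\Omega(\sigma,o)$ is conformal in the lower half-plane. Compose it with a M\"obius
map, holomorphic in $\sigma$, so that it becomes $(\zeta+i)^{-1}+O(\zeta+i)$ near
$-i$. Such univalent maps form a compact family, and the complements of their images
lie in a fixed disc. After this normalization $z(x,t)$ becomes a bounded function
$y(x,t)$, holomorphic in $t$.

By the theorems of Fatou and Fubini, for almost all real $s$ the limit
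$y(x,s+i0)$ exists for almost all $x$. It satisfies $dy\wedge\g(s)=0$ in the sense of
distributions. So it equals $\varphi_s(\psi(x,s))$ for a bounded measurable function
$\varphi_s$ on $C$. For almost all pairs $x,x'$ the bounded holomorphic function
$y(x,\cdot)-y(x',\cdot)$ is not identically zero, so its boundary values are nonzero
almost everywhere. Therefore, for almost all $s$, $\varphi_s$ takes no value on a
set of positive measure.

Fix such an $s$. Along a sequence $t=s+i\varepsilon_j$ the normalized univalent maps
converge. Their limit conjugates $\G$, on the lower half-plane, to a discrete
faithful representation $\rho$ in ${\rm PSL}_2(\C)$. We have
\[
\varphi_s\circ h_s(g)=\rho(g)\circ\varphi_s\quad\mbox{almost everywhere}.
\]
Suppose that $h_s(g_j)\to{\rm Id}$ in $C^1$ on an interval. Then
$\varphi_s\circ h_s(g_j)\to\varphi_s$ in measure on this interval. So a subsequence
of $\rho(g_j)$ tends to the identity at three distinct points. This forces $g_j=1$
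for large $j$ in the subsequence. Thus $h_s$ is locally discrete, and it is geometric
by Remark \ref{r4}.

Geometric actions with a given Euler number fall into finitely many topological
conjugacy classes. Semiconjugacy classes are closed, being determined by rotation
and translation numbers \cite{m}. So for \emph{every} $s\in\RP^1$ the action $h_s$
is semiconjugate to a geometric one. Both actions have dense orbits, so they are
topologically conjugate \cite{g01}. Then $h_s$ is locally discrete, and hence
geometric.

\emph{Step 3: analytic continuation in $s$.} Let $D_s:C\to\RP^1$ be the covering
which intertwines $h_s$ with a normalized Fuchsian representation $\rho_s$. We show
that it is analytic in both variables. In an analytic coordinate on $C\cong\R/\Z$,
its Schwarzian derivative $q_s$ satisfies
\[
q_s=S(h)+(Dh)^2\,q_s\circ h,\qquad h=h_s(g).
\]
Fix $s_0$. There is a finite subset of $\G$ such that at every point of $C$ one of
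its elements has $Dh_{s_0}(g)<1/3$. Starting from $p_0\in C$, choose such elements
$g_j$ successively at the points $p_j$, where $p_{j+1}=h_{s_0}(g_j)p_j$. There are
$\delta>0$ and a complex neighbourhood $V$ of $s_0$ with the following property. For
$t\in V$, each $h_t(g_j)$ maps the complex $\delta$-disc about $p_j$ holomorphically
into the $\delta$-disc about $p_{j+1}$, with derivative at most $1/2$ in modulus and
with uniformly bounded Schwarzian. Put $H_j=h_t(g_{j-1})\circ\cdots\circ h_t(g_0)$.
The series
\[
\sum_{j\ge0}(DH_j)^2\,S(h_t(g_j))\circ H_j
\]
converges uniformly and equals $q_s$ for real arguments. So $q_s$ is analytic in both
variables. Solving the Schwarzian equation and normalizing by the three attracting
fixed points, we see that $D_s$ and $\rho_s$ are analytic too.

Hence $\rho_s$ extends holomorphically to an annulus $A$. After shrinking $A$ it has
the form $\rho_t=\rho(\sigma(t),\sigma(\bar t))$ with $\sigma:A\to\T$ holomorphic.
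The function $F(x,s)=D_s(\psi(x,s))$ extends holomorphically to $t\in A$ for $x$ near
a compact fundamental domain, and then for all $x\in\hM$ by equivariance. For thin
$A$, $d_xF$ is a nowhere zero multiple of $\g(t)$.

\emph{Step 4: $F(\cdot,t)$ avoids the limit set for non-real $t$.} Fix a real $s$,
and let $t\in\HH$ be close to it. Let $f_t$ conjugate $\rho_s$ to $\rho_t$, with
$f_s={\rm Id}$, and put $\Phi_t=f_t^{-1}\circ F(\cdot,t)$. This map is
$\rho_s$-equivariant and tends to $F(\cdot,s)$ locally uniformly. Choose a continuous
$\rho_s$-equivariant map $b:\hM\to\HH$. For $t$ close to $s$, whenever
$\Phi_t(x)\in\RP^1$, the points $\Phi_t(x)$ and $F(x,s)$ are not antipodal as seen
from $b(x)$. This holds on a compact fundamental domain, and hence everywhere.

Suppose that $\Phi_t(x)\in\RP^1$ for some $x$. The map $\Phi_t$ is constant on the
closed orbit $c$ of $X_t$ through $x$. So $F(\cdot,s):c\to\RP^1$ is homotopic to a
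constant. But $c$ is homotopic to $C$, on which $F(\cdot,s)$ is a covering. This is a
contradiction.

\emph{Step 5: conclusion.} Shrink $A$, and let $t\in A\cap\HH$. By Step 4,
$F(\cdot,t)$ takes values in one of the two components of the complement of the limit
set. It induces a holomorphic map from $\Sigma_t$ to the quotient of this component,
which is the identity on $\G$. Its degree is $1$ for the component $\Omega_t$ and
$-1$ for the other one. So the component is $\Omega_t$ and the map is an isomorphism.
Thus $\sigma=\tau$ on $A\cap\HH$, the map $\tau$ is holomorphic on $\Hb$, and
$z=\phi(F)$.

For each $x\in\hM$, the functions $z(x,\cdot)$ and $F(x,\cdot)$ therefore define a
line $u_x$. The differential of $x\mapsto u_x$ takes a vector $v$ to the normal field
$E(t)\g(t)(v)$, where $E$ has no zeros on $\CP^1$. Hence the normal bundle of $u_x$
is ${\cal O}(2)$, and $u_x$ has degree 1 by Lemma \ref{l3}. The same formula shows
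that $x\mapsto u_x$ is a local isomorphism of webs. It is equivariant by construction.
\qed

\begin{thm}\label{t4}
\begin{enumerate}
\item[(1)] Let $\G$ be a cocompact Fuchsian group and $\tau:\Hb\to\T$ any holomorphic
map. Then $M_\tau\cong\G\backslash\PSL$ carries an analytic Veronese web such that
$\W(t)$, $t\in\HH$, is a Seifert fibration over the orbifold $\tau(t)$.
\item[(2)] Every analytic Veronese web on a manifold of type (3) in Theorem \ref{t2}
is induced from some $M_\tau$ by a finite covering which is bijective on the sets of
leaves of $\W(t)$, $t\in\HH$. The web determines $\G$ and $\tau$ up to a change of
marking.
\item[(3)] The isomorphism classes of analytic Veronese webs on $T^1\Sigma_g$,
$g\ge2$, correspond bijectively to the holomorphic maps $\Hb\to\T_g$ modulo the
mapping class group.
\end{enumerate}
\end{thm}

\proof Item (1) was proved after Lemma \ref{l4}.

In (2), let $\G$ uniformize the base of $\W(i)$. Choose a torsion-free normal
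subgroup $\G_0$ of finite index, and apply Lemma \ref{l5} to $\hM/\G_0$. The group
$\G/\G_0$ acts conformally on all the $\Sigma_t$. So $\tau$ takes values in the
Teichm\"uller space of $\G$, viewed as a submanifold of that of $\G_0$, and
$z(x,t)$ is $\G$-equivariant. Hence so is $x\mapsto u_x$. It induces a local
isomorphism $M\to M_\tau$, which is a finite covering. For both manifolds the leaf
space of $\W(t)$ is the orbifold $\tau(t)$, and this gives the remaining assertions.

In (3) the base is a surface of genus $g$, so $M$ and $M_\tau$ are circle bundles
whose Euler numbers have the same absolute value $2g-2$. The covering of (2)
therefore has degree one. This holds for every choice of the marking, so two webs are
isomorphic exactly when their maps $\tau$ differ by a mapping class. \qed

\section{Application to classical webs and related structures}

Consider $n+3$ foliations of codimension 1 in general position on a manifold of
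dimension $n+1$. At each point their conormals form a configuration of $n+3$ points
in $\RP^n$. We say that this classical web has \emph{constant type} if all these
ordered configurations are projectively equivalent.

\begin{thm}
A closed orientable 3-manifold carries a 5-web of constant type if and only if it is
listed in Theorem \ref{t2}. A closed 4-manifold carries a 6-web of constant type if
and only if it is listed in Theorem \ref{t3}.
\end{thm}

\proof Any $n+3$ foliations of a Veronese web form a web of constant type.
Conversely, $n+3$ points in general position in $\RP^n$ lie on a unique rational
normal curve. For a web of constant type these curves can be parametrized so that the
given conormals correspond to fixed values of $t$. The resulting family $\g(t)$ is
integrable at $n+3$ points, and hence is a Veronese web by \cite{p,bd}. \qed

\begin{rem}\rm
By contrast, every closed orientable 3-manifold carries three foliations in general
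position \cite{h}.
\end{rem}

\begin{rem}\rm
Through the correspondence of \cite{dk}, Theorems \ref{t1}, \ref{t2} and \ref{t4}
apply to closed Lorentzian hyper-CR Einstein--Weyl manifolds with a globally defined
spectral parameter $t$. They are a Lorentzian counterpart of the classification of
P.Gauduchon and K.P.Tod \cite{gt}, in which the moduli are finite-dimensional.

Theorems \ref{t2} and \ref{t3} also apply to generic bihamiltonian structures on
closed manifolds of dimensions 5 and 7. If the common level sets of the Casimir
functions of the pencil form a fibration, its base carries a Veronese web \cite{gz}.
So the base, or its orientable double covering, is in the corresponding list.
\end{rem}

\end{document}
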